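\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{claim}{\par\medskip\noindent\underline{Claim:}\ }{\par}
\newenvironment{claimproof}{\par\smallskip\noindent\underline{Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\inc}{\textsc{Incidence}}
\newcommand{\mbinc}{\textsc{Maker-Breaker Incidence}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PP}{\textsf{P}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\eps}{\varepsilon}

\title{A PCP Theorem for Positional Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a scoring positional game, two players claim the vertices of a hypergraph in turn, and Maker earns a point for each hyperedge she fills. On a $k$-uniform hypergraph with $m$ hyperedges, the argument of Erd\H{o}s and Selfridge lets Breaker, moving first, hold the score to at most $m/2^k$. Computing the exact score is \PSPACE-hard, but the known reductions leave room for an efficient algorithm with error $o(m)$.

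\smallskip
We prove a PCP theorem for positional games. There is an absolute constant $c>0$ such that, for every $k\ge4$, it is \PSPACE-hard to distinguish the $k$-uniform hypergraphs on which Maker fills no hyperedge from those on which she fills at least $cm/2^k$, even when the degree is bounded in terms of $k$. The threshold $k=4$ is optimal unless $\PP=\PSPACE$, and the gap is optimal up to the value of $c$. For large $k$, the problem is \NP-hard with $c$ arbitrarily close to $1$.

\smallskip
We deduce that \mbinc, the game played on graphs, has no polynomial-time approximation scheme on bipartite graphs of bounded degree unless $\PP=\PSPACE$. In the Maker-Maker convention, it is \PSPACE-hard to distinguish a tie from a linear advantage as soon as $k=3$. The proof also shows that quantified \textsc{Max-3-SAT} is \PSPACE-hard to approximate when each variable occurs a bounded number of times.
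\end{abstract}

\section{Introduction}

\subsection{Positional games}

Positional games go back to Hales and Jewett~\cite{HJ} and to Erd\H{o}s and Selfridge~\cite{ES}. In a Maker-Breaker game, Maker tries to claim all the vertices of some hyperedge and Breaker tries to stop her. Schaefer~\cite{Sch} showed that finding the winner is \PSPACE-complete for hyperedges of size at most $11$. The size was lowered to $6$ by Rahman and Watson~\cite{RW}, to $5$ by Koepke~\cite{Koe}, and to $4$, with bounded degree, by Galliot~\cite{Gal}. For size $3$, Galliot, Gravier and Sivignon~\cite{GGS} gave a polynomial-time algorithm.

In these reductions, the outcome depends on a single hyperedge and a single move. They do not tell us whether a game can be hard to evaluate when Maker, if she wins at all, wins by a wide margin.

\subsection{Scores and their approximation}

The margin is measured by the scoring positional games of Bagan {\em et al.}~\cite{inc}, in which one counts the hyperedges filled by Maker. These authors turned the Erd\H{o}s-Selfridge criterion into bounds on the score. They also studied the game on graphs, which they named \inc. They proved that it is \PSPACE-complete in the Maker-Breaker convention, and that the Maker-Maker score is easy to compute on graphs but \PSPACE-hard on $3$-uniform hypergraphs. The hardness of \inc{} has since been extended to forests by Hilaire, Montfort and Oijid, and to trees by Davies and Kutner (see~\cite{DK}).

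All these hardness results concern the exact score. On a large board, one usually wants only the \emph{proportion} of hyperedges that Maker can fill. This is what potential functions and pairings estimate, for instance in the study of grids by Duch\^ene, Gledel and Stojakovi\'c~\cite{DGS}. Ahlroth and Orponen~\cite{AO} gave approximation strategies for related games on formulas. To our knowledge, it was not known whether this proportion can be computed efficiently to any fixed precision. Taking disjoint copies of a hard instance does not settle the question, since it does not increase the proportion.

The closest results concern games whose order of play is prescribed. Condon, Feigenbaum, Lund and Shor~\cite{CFLS} extended the PCP theorem~\cite{AS,ALMSS} to \PSPACE, and showed that quantified \textsc{Max-3-SAT} is \PSPACE-hard to approximate. Haviv, Regev and Ta-Shma~\cite{HRT} obtained versions with boundedly many occurrences of each variable, for each fixed level of the polynomial hierarchy. A positional game has no prescribed order. In~\cite{inc} an order is imposed by stars of growing sizes, but these stars contain almost all the edges, so any gap is lost.

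\subsection{Results and outline of the paper}

We show that the proportion is as hard to approximate as the game is to solve. Below, $m$ is the number of hyperedges of a $k$-uniform hypergraph.
\begin{itemize}
\item For $k\ge4$ and bounded degree, it is \PSPACE-hard to decide whether the Maker-Breaker score is $0$ or at least $cm/2^k$, where $c>0$ is an absolute constant (Theorem~\ref{thm:main}). This is our main result.
\item On bipartite graphs of bounded degree, the score of \mbinc{} is \PSPACE-hard to approximate within some constant factor (Theorem~\ref{thm:inc}).
\item For $k\ge3$, it is \PSPACE-hard to decide whether the Maker-Maker score is $0$ or $\Omega(m)$ (Theorem~\ref{thm:mm}).
\item For every $\eps>0$ and all large $k$, it is \NP-hard to decide whether the Maker-Breaker score is $0$ or at least $(1-\eps)m/2^k$ (Theorem~\ref{thm:sharp}).
\end{itemize}
By the algorithms of~\cite{GGS} and~\cite{inc}, the values $4$ and $3$ cannot be lowered unless $\PP=\PSPACE$.

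\paragraph{Outline of the paper.} Section~\ref{sec:general} recalls the definitions and some general facts. In Section~\ref{sec:net}, we introduce a game on networks of gates. We show that it stays hard when one player may act in any order and the other may destroy a constant fraction of the gates. Section~\ref{sec:main} simulates this game with hyperedges of size $4$ and proves the main theorem. Section~\ref{sec:inc} treats \inc{} and the Maker-Maker convention, and Section~\ref{sec:sharp} treats the constant in the Erd\H{o}s-Selfridge bound.

\section{General results on scoring positional games}\label{sec:general}

\subsection{Definitions}

We follow the notation of~\cite{inc}. Left (she) and Right (he) take turns claiming a free vertex of a hypergraph $H$ until none remains. A player \emph{owns} a set if they have claimed all its vertices, and \emph{hits} it if they have claimed at least one.

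In the Maker-Breaker convention, the score is the number of hyperedges owned by Left at the end. She maximizes it and Right minimizes it. Its optimal value is $Ls(H)$ if Left starts and $Rs(H)$ if Right starts. Thus $Ls(H)=0$ means that Breaker wins the usual game as second player. In the Maker-Maker convention, the number of hyperedges owned by Right is subtracted, and we write $Ms(H)$ for the optimal value when Left starts. The maximum degree of $H$ is $\Delta(H)$.

Extra vertices never harm their owner, so our strategies are allowed to pass. A player who passes claims any free vertex and goes on regarding it as free. A player who is asked to claim a vertex that they already have passes instead. To \emph{pair} two vertices means to claim one as soon as the opponent claims the other.

\subsection{Milnor's universe and bounds on the score}

The next lemma gathers results from~\cite{inc}. The first item holds because these games belong to Milnor's universe~\cite{Mil}. We write $+$ for the disjoint union.

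\begin{lemma}[\cite{inc}]\label{lem:known}
Let $H$ and $H'$ be hypergraphs.
\begin{enumerate}
\item[(a)] $Rs(H)+Rs(H')\le Rs(H+H')\le Ls(H)+Rs(H')\le Ls(H+H')\le Ls(H)+Ls(H')$.
\item[(b)] If $H$ is $k$-uniform with $m$ hyperedges, then $Rs(H)\le m/2^k$.
\item[(c)] If $G=(V,E)$ is a simple graph, then $Ls(G)\ge |E|/4-|V|/8$.
\item[(d)] $0\le Ms(H)\le\Delta(H)$.
\end{enumerate}
\end{lemma}

In particular $Rs(H)\le Ls(H)$, and isolated vertices do not affect $Ls$ or $Rs$.

\subsection{Splitting a hyperedge}

To \emph{split} a hyperedge $e$ is to replace it by $e\cup\{x\}$ and $e\cup\{x'\}$, where $x$ and $x'$ are new vertices. This is the usual way to make a hypergraph uniform.

\begin{lemma}\label{lem:split}
Splitting a hyperedge changes none of $Ls$, $Rs$ and $Ms$. This also holds if hyperedges are repeated and counted with multiplicity.
\end{lemma}

\begin{proof}
Either player can follow an optimal strategy on the old vertices and pair $x$ with $x'$, taking one of the two if nothing else is free. Each player then gets one of $x,x'$, so the final score equals that of the play on the old vertices.
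\end{proof}

\section{A fault-tolerant game on networks}\label{sec:net}

\subsection{Definitions}

A \emph{network} is a sequence of \emph{gates}. Each gate has its own output \emph{signals}, and its inputs are outputs of earlier gates. Signals are initially unlit, and a lit signal stays lit. Some outputs of logic gates are marked as \emph{targets}. There are three kinds of gates.
\begin{itemize}
\item A \emph{logic gate} has one output and is given by a nonconstant monotone Boolean function of its inputs. It is \emph{ready} when this function is true, lit signals being read as true.
\item A \emph{Left switch} has no input and one or more outputs. It is always ready.
\item A \emph{Right switch} has one input and one or more outputs. It is ready when its input is lit.
\end{itemize}
A ready gate can be \emph{fired}, at most once. This lights exactly one of its outputs. For a switch, the output is chosen by the player it is named after. The \emph{width} of a network is the largest number of inputs of a gate, of outputs of a gate, or of gates reading a signal.

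We consider two ways of playing on a network.
\begin{itemize}
\item In \emph{free play}, Left fires ready gates in any order she likes. The network is \emph{safe} if Right can ensure that no target is ever lit.
\item In \emph{ordered play}, the gates are examined in order. When a gate is ready, Left first announces her choice if it is a Left switch. Then Right either lets the gate fire or declares a \emph{fault}, which leaves all its outputs unlit. The \emph{cost} of a play is the number of faults plus the number of lit targets. The cost of the network is the largest cost that Left can guarantee.
\end{itemize}

A network is \emph{basic} if each logic gate is the conjunction or the disjunction of two signals (possibly equal), each switch has two outputs, and the input of each Right switch is the output of a logic gate.

Throughout this section, $\Phi=\forall b_1\exists a_1\cdots\forall b_n\exists a_n\,\psi$ is a quantified Boolean formula with $n\ge1$. Deciding whether $\Phi$ is true is \PSPACE-complete~\cite{SM}. We view $\Phi$ as a game in which Falsifier chooses the $b_i$ and Satisfier chooses the $a_i$.

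\begin{theorem}\label{thm:net}
There are a constant $\gamma>0$ and a polynomial-time algorithm that maps $\Phi$ to a basic network of bounded width with the following properties. If $\Phi$ is true, the network is safe. If $\Phi$ is false, its cost is at least $\gamma N+1$, where $N$ is the number of gates.
\end{theorem}

Here is the plan of the proof. As in~\cite{CFLS}, Right repeatedly writes an encoding of the whole history of the game on $\Phi$. We place these histories on the nodes of a digraph that keeps a long path after many deletions. At each node, Left names an earlier history and a move, and Right must extend that history. The main difficulty is that Right must not be made to write even one bit before Left has committed to her request. This is ensured by a gadget that we call a filter.

\subsection{Expanders and depth-robust digraphs}

A \emph{$\mu$-expander} is a $d$-regular multigraph, with loops allowed and counted once, whose adjacency matrix $A$ satisfies $\|Az\|\le\mu d\|z\|$ for all $z$ orthogonal to the all-ones vector. For each $\mu>0$ there is a $d$ such that, for every $L$, a $\mu$-expander of degree $d$ on $[L]=\{1,\dots,L\}$ can be built in time polynomial in $L$ (see~\cite{HLW,Din}). Let $e(S,T)=\sum_{x\in S,y\in T}A_{xy}$. The definition gives the two standard estimates
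\begin{align}
\bigl|e(S,T)-d|S||T|/L\bigr|&\le\mu d\sqrt{|S||T|},\label{eq:mix}\\
\sum_{x\in[L]}\bigl(e(x,S)-d|S|/L\bigr)^2&\le\mu^2d^2L/4.\label{eq:var}
\end{align}

Digraphs that keep a long path after many deletions were introduced by Erd\H{o}s, Graham and Szemer\'edi~\cite{EGS}, and the next lemma is essentially due to Schnitger~\cite{Schn}. We prove the form that we need. Multiscale digraphs like the one in the proof are used in~\cite{CMM,GMR}.

\begin{lemma}\label{lem:dag}
In time polynomial in $n$, one can build an acyclic digraph $D$ with $R\ge64$ nodes and bounded in- and out-degrees such that, after any deletion of fewer than $R/32$ nodes, a directed path with $n+1$ nodes remains.
\end{lemma}

\begin{proof}
Let $s=\lceil32\ln(n+1)\rceil$. Define an acyclic multidigraph $D'$ on $\{0,1\}^s$ as follows. If $x$ and $y$ first differ in position $j$ and $x_j=0$, put $2^j$ arcs from $x$ to $y$. Each vertex is incident with $K=s2^s$ arcs, and each $j$ accounts for the same number of arcs.

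\begin{claim}
For every map $\varphi:\{0,1\}^s\to\{0,\dots,n\}$, at least a quarter of the arcs $xy$ satisfy $\varphi(x)\ge\varphi(y)$.
\end{claim}
\begin{claimproof}
To draw a uniform arc, draw $j\in[s]$, then a word $w$ of length $j-1$, then independent extensions $x$ of $w0$ and $y$ of $w1$, all uniformly. Let $P_w$ be the law of $\varphi$ on a uniform extension of $w$. Let $\tau_w$ be the total variation distance between $P_{w0}$ and $P_{w1}$. Given $w$, the probability that $\varphi(x)<\varphi(y)$ is at most $1/2+\tau_w$.

Write $\mathcal H$ for the entropy in nats. Since $P_w=(P_{w0}+P_{w1})/2$, Pinsker's inequality gives
\[\mathcal H(P_w)-\tfrac12\mathcal H(P_{w0})-\tfrac12\mathcal H(P_{w1})\ge\tau_w^2/2.\]
Average over $w$ and sum over $j$. The left side telescopes to at most $\ln(n+1)$. Hence the mean of $\tau_w^2$ is at most $2\ln(n+1)/s\le1/16$, and the mean of $\tau_w$ is at most $1/4$.
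\end{claimproof}

To obtain $D$, replace each $x$ by $K$ \emph{in-ports} and $K$ \emph{out-ports}. Add an arc from its in-port $i$ to its out-port $i'$ whenever $i$ and $i'$ are adjacent in a fixed $\frac1{32}$-expander on $[K]$. Replace each arc $xy$ of $D'$ by an arc from an out-port of $x$ to an in-port of $y$, using each port at most once. Then $D$ is acyclic with bounded degrees. It has $R=2^{s+1}K$ nodes, and $D'$ has $R/4$ arcs.

Suppose that deleting a set $Z$ leaves no path with $n+1$ nodes. The \emph{depth} of a remaining port is the number of nodes of a longest remaining path ending there, so it lies in $[n]$. Let $\varphi(x)$ be the largest $t\ge1$ such that more than $K/32$ remaining in-ports of $x$ have depth at least $t$, or $0$ if there is no such $t$. Call \emph{exceptional} the in-ports of $x$ of depth greater than $\varphi(x)$ and its out-ports of depth at most $\varphi(x)$.

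By definition, $x$ has at most $K/32$ exceptional in-ports. It also has at most $K/32$ exceptional out-ports. Otherwise $\varphi(x)\ge1$, and by~\eqref{eq:mix} one of them would receive an arc from an in-port of depth at least $\varphi(x)$, which is impossible. So at most $R/32$ ports are exceptional. If neither port of an arc $xy$ of $D'$ is deleted or exceptional, then $\varphi(x)<\varphi(y)$. The claim gives $R/16\le|Z|+R/32$.
\end{proof}

\subsection{Testing one round of the formula}

A \emph{history} is a binary word $b_1a_1\cdots b_ia_i$ with $0\le i\le n$. For $b\in\{0,1\}$, we write $h\to_bh'$ in two cases:
\begin{itemize}
\item $|h|<2n$ and $h'=hba$ for some bit $a$, where $h'$ must satisfy $\psi$ if $|h'|=2n$;
\item $|h|=2n$ and $h'=h$.
\end{itemize}
An \emph{S-history} is a history from which Satisfier wins. An \emph{F-history} is a history of length less than $2n$ from which Falsifier wins. Two facts follow directly.
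\begin{itemize}
\item[(S)] For each S-history $h$ and each $b$, there is an S-history $h'$ with $h\to_bh'$.
\item[(F)] For each F-history $h$, there is a $b$ such that every $h'$ with $h\to_bh'$ is an F-history longer than $h$. (If $|h|=2n-2$, this says that no such $h'$ exists.)
\end{itemize}

We check the relation $\to_b$ with a PCP of proximity, also called an assignment tester.

\begin{theorem}[\cite{BGHSV,DR,Din}]\label{thm:pcpp}
For every $\rho>0$ there are $q$, $\alpha_0>0$ and a polynomial-time algorithm that maps a Boolean circuit to a nonempty list of constraints with the following properties. Each constraint involves at most $q$ Boolean variables, which are inputs of the circuit or auxiliary variables. Every accepted input extends to an assignment satisfying all the constraints. If an assignment violates at most a fraction $\alpha_0$ of the constraints, then changing at most a fraction $\rho$ of its input bits gives an accepted input.
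\end{theorem}

The next lemma bounds the number of occurrences of each variable, by the method of Papadimitriou and Yannakakis~\cite{PY}.

\begin{lemma}\label{lem:test}
There are absolute constants $\kappa\in\mathbb N$ and $0<\alpha<\delta/2<1$ for which one can compute the following from $\Phi$ in polynomial time: an integer $L$, an encoding $\Enc$ of histories by words of $\{0,1\}^L$ at pairwise distance at least $\delta L$, and two lists of constraints $\mathcal T_0,\mathcal T_1$ on $X,X'\in\{0,1\}^L$ and on auxiliary variables. They satisfy the properties below, where two words are \emph{close} if their distance is less than $\delta L/2$.
\begin{enumerate}
\item[(a)] $\mathcal T_b$ has at most $\kappa L$ constraints and at most $\kappa L$ auxiliary variables. Each constraint involves at most $\kappa$ variables, and each variable occurs in at most $\kappa$ constraints.
\item[(b)] If $h\to_bh'$, then $(X,X')=(\Enc(h),\Enc(h'))$ extends to an assignment satisfying $\mathcal T_b$.
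\item[(c)] If an assignment violates at most $\alpha L$ constraints of $\mathcal T_b$, then there are histories $h\to_bh'$ such that $X$ is close to $\Enc(h)$ and $X'$ is close to $\Enc(h')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pad a history $h$ to the word $h10\cdots0$ of length $2n+1$. Encode it with an explicit linear code of length $\ell=O(n)$ and constant relative distance $\delta$~\cite{Jus}, and call the result $C(h)$. Apply Theorem~\ref{thm:pcpp} with $\rho=\delta/8$ to a circuit accepting exactly the pairs $(C(h),C(h'))$ with $h\to_bh'$. Let $m_b$ be the number of constraints obtained. Set $L=\ell m_0m_1$, and let $\Enc(h)$ consist of $L/\ell$ copies of $C(h)$.

Repeat each constraint $L/m_b$ times. In the resulting $L$ constraints, replace each occurrence of a variable by a new auxiliary variable. The \emph{cloud} of an old variable consists of these replacements and, if it is an input of the circuit, of the $L/\ell$ corresponding positions of $X$ or $X'$. Put a $\frac14$-expander on each cloud, with an equality constraint on each edge. This defines $\mathcal T_b$, and (a) and (b) hold.

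Let $\alpha=\min(\alpha_0/5,\delta/20)$, and suppose that $f\le\alpha L$ constraints are violated. By~\eqref{eq:mix}, a set $S$ containing at most half of a cloud has at least $|S|/4$ edges leaving it. So at most $4f$ variables disagree with the majority value of their cloud. The majority values therefore violate at most $5f\le\alpha_0L$ of the $L$ repeated constraints. By Theorem~\ref{thm:pcpp}, their input part is within distance $\delta\ell/4$ of some accepted pair $(C(h),C(h'))$. Hence $(X,X')$ is within distance $\delta L/4+4f<\delta L/2$ of $(\Enc(h),\Enc(h'))$.
\end{proof}

\subsection{Filters}

\begin{lemma}\label{lem:filter}
Let $0<\mu\le1/9$. For every $L$, one can build in polynomial time a sequence of $3L$ gates, called a \emph{filter}, whose width is bounded in terms of $\mu$. It reads $L$ given signals, its \emph{entries}, and has $L$ distinguished outputs, its \emph{exits}. It has the following properties.
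\begin{enumerate}
\item[(a)] In free play, Right can set the switches of the filter so that no exit is lit as long as at most $L/2$ entries are lit.
\item[(b)] In ordered play, if at least $5L/6$ entries are lit and $f$ faults are declared in the filter, then at least $(1-14\mu)L-f$ exits are lit.
\end{enumerate}
\end{lemma}

Majority gates along an expander, as used for noisy circuits~\cite{Pip}, would let a few exits be lit in (a). To remove these, we let Right block some edges of the expander. His strategy is a closure argument in the spirit of~\cite{FFP}.

\begin{proof}
Take a $\mu$-expander of degree $d$ on $[L]$ and let $t=3\mu d$. Let $I\subseteq[L]$ denote the current set of lit entries. The filter has three layers, each with one gate for every $x\in[L]$.
\begin{itemize}
\item The logic gate $A_x$ is ready when $e(x,I)\ge2d/3$.
\item The Right switch $B_x$ reads the output of $A_x$. It has one output for each set of at most $2t$ edges incident with $x$. We say that $x$ \emph{blocks} the edges of the chosen set.
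\item The logic gate $C_x$ is ready when there is an edge $xy$ such that $B_x$ and $B_y$ have been fired and neither $x$ nor $y$ blocks this edge. This is a monotone function of the outputs of the second layer. The output of $C_x$ is an exit.
\end{itemize}
By~\eqref{eq:var}, at most $9\mu^2L\le\mu L$ vertices $x$ satisfy $|e(x,I)-d|I|/L|\ge d/6$. So at most $\mu L$ gates $A_x$ are ready if $|I|\le L/2$, and all but at most $\mu L$ are ready if $|I|\ge5L/6$.

\smallskip
(a) Assume that $|I|\le L/2$. By~\eqref{eq:mix},
\begin{equation}\label{eq:sparse}
e(W,W)\le t|W|\quad\text{whenever }|W|\le2\mu L.
\end{equation}
Right maintains a set $S$, initially empty, which contains every $x$ such that $B_x$ has been fired. For each vertex of $S$, he has decided which edges it will block. He ensures that every edge inside $S$ is blocked by one of these decisions, and that $e(y,S)\le t$ for all $y\notin S$.

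When Left fires $B_x$ with $x\notin S$, he adds $x$ to $S$ and calls it a \emph{seed}. Then, as long as some $y\notin S$ has $e(y,S)>t$, he adds $y$. Let $s\le\mu L$ be the number of seeds so far and $a$ the number of other vertices of $S$. Each of the latter increased $e(S,S)$ by more than $2t$. If $a$ ever reached $s\ge1$, we would have $|S|=2s\le2\mu L$ and $e(S,S)>t|S|$, contrary to~\eqref{eq:sparse}. Thus $|S|\le2\mu L$ at all times.

Let $W$ be the set of vertices just added, including $x$. Applying~\eqref{eq:sparse} repeatedly, we can list $W$ as $y_1,y_2,\dots$ so that $e(y_i,\{y_i,y_{i+1},\dots\})\le t$ for all $i$. Right decides that $y_i$ blocks these edges, as well as its at most $t$ edges to $S\setminus W$. This restores the invariant. In particular, no gate $C_x$ is ready.

\smallskip
(b) Let $Z$ be the set of $x$ such that $B_x$ is fired but $C_x$ is not ready. Every edge inside $Z$ is blocked by one of its ends, so $e(Z,Z)\le4t|Z|=12\mu d|Z|$. With~\eqref{eq:mix}, this gives $|Z|\le13\mu L$. If exit $x$ is unlit, then $A_x$ is not ready, or $x\in Z$, or one of $A_x,B_x,C_x$ is faulty. This accounts for at most $14\mu L+f$ exits.
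\end{proof}

\subsection{Proof of Theorem~\ref{thm:net}}

\begin{proof}
Take $D$ from Lemma~\ref{lem:dag} and the tests from Lemma~\ref{lem:test}. All filters use $\mu=\alpha/(96\kappa^2)\le1/96$.

Each node $v$ of $D$ has a block of variables $X_v=(X_{v,1},\dots,X_{v,L})$. A \emph{command} at $v$ is either the symbol $*$ or a pair $(u,b)$, where $u$ is an in-neighbor of $v$ and $b\in\{0,1\}$. Each command $c$ has a test $\mathcal T_{v,c}$. For $c=(u,b)$, it is a copy of $\mathcal T_b$ on $(X_u,X_v)$ with its own auxiliary variables. For $c=*$, it consists of $L$ constraints stating, bit by bit, that $X_v$ encodes the empty history. We discard the constraints that always hold. We give each constraint and each auxiliary variable of a test an \emph{index} in $[L]$, with at most $\kappa$ constraints and $\kappa$ auxiliary variables per index.

The network has one \emph{module} for each node, in a topological order of $D$. The module of $v$ consists of the following gates, in this order.
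\begin{enumerate}
\item For each $i\in[L]$, a Left switch with one output $M_{v,c,i}$ for each command $c$.
\item For each command $c$, a filter with exits $O_{v,c,i}$. Its $i$-th entry is $M_{v,*,i}$ if $c=*$, and the output of a gate $M_{v,c,i}\wedge Y_{u,i}$ if $c=(u,b)$.
\item For each $i$, a logic gate with output $Y_{v,i}=\bigvee_cO_{v,c,i}$.
\item For each variable of $X_v$ and each auxiliary variable of a test $\mathcal T_{v,c}$, a Right switch whose two outputs stand for the values $0$ and $1$. Its input is $Y_{v,i}$ for $X_{v,i}$, and $O_{v,c,i}$ for an auxiliary variable of index $i$.
\item For each constraint of index $i$ in a test $\mathcal T_{v,c}$, a logic gate whose output is a target. It is ready when $O_{v,c,i}$ is lit, all the variables of the constraint have values, and these values violate it.
\end{enumerate}
Since $D$ has bounded degrees, this network has bounded width and $O(RL)$ gates.

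\begin{claim}
If $\Phi$ is true, the network is safe.
\end{claim}
\begin{claimproof}
Right applies Lemma~\ref{lem:filter}(a) in each filter. Say that $c$ is \emph{accepted} at $v$ when some $O_{v,c,i}$ is first lit. At that time, more than $L/2$ entries of the filter are lit. So more than half of the Left switches of $v$ show $c$, and no other command can ever be accepted at $v$. Moreover, if $c=(u,b)$, then some $Y_{u,i}$ is lit, so a command was accepted earlier at $u$.

When $c$ is accepted at $v$, Right chooses an S-history $h_v$. It is empty if $c=*$. If $c=(u,b)$, then $h_u$ is already defined, and he uses (S) to get $h_u\to_bh_v$. No switch of Step~4 of this module has been fired yet. From now on, he sets these switches according to an assignment that satisfies $\mathcal T_{v,c}$ and in which $X_v=\Enc(h_v)$ and, if $c=(u,b)$, $X_u=\Enc(h_u)$. No gate of Step~5 ever becomes ready.
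\end{claimproof}

\begin{claim}
If $\Phi$ is false, the cost of the network is at least $\max(2,\mu LR/32)$.
\end{claim}
\begin{claimproof}
Call a node \emph{clean} if its module contributes at most $\mu L$ to the cost of the play. This is known once the module has been examined. We read as $0$ every variable that has received no value. Left ensures that each clean node $v$ has the following properties.
\begin{enumerate}
\item[(i)] For all but at most $15\mu L$ indices $i$, the signal $Y_{v,i}$ is lit and $X_{v,i}$ has a value.
\item[(ii)] $X_v$ is close to $\Enc(h_v)$ for some F-history $h_v$.
\item[(iii)] $|h_v|>|h_u|$ for every clean in-neighbor $u$ of $v$.
\end{enumerate}
At node $v$, she chooses the same command $c$ on all her switches. If $v$ has no clean in-neighbor, then $c=*$. Otherwise $c=(u,b)$, where $u$ is a clean in-neighbor with $h_u$ longest, and $b$ is given by (F) for $h_u$.

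Suppose that $v$ turns out to be clean. The filter of $c$ has at least $(1-16\mu)L\ge5L/6$ lit entries; when $c=(u,b)$, this uses (i) for $u$. Call an index $i$ \emph{complete} if $O_{v,c,i}$ and $Y_{v,i}$ are lit, and if $X_{v,i}$ and all the auxiliary variables of index $i$ in $\mathcal T_{v,c}$ have values. A fault in Step~3 or~4 affects only one index, and the module has at most $\mu L$ faults in total. By Lemma~\ref{lem:filter}(b), at most $15\mu L$ indices are incomplete. This proves (i).

It follows that at most $15(\kappa+2)\mu L$ variables of $\mathcal T_{v,c}$ have no value. A violated constraint involves such a variable, or has an incomplete index, or has a ready gate in Step~5. In the last case it adds one to the cost, as a fault or as a lit target. The number of violated constraints is therefore at most
\[15\kappa(\kappa+2)\mu L+15\kappa\mu L+\mu L\le61\kappa^2\mu L\le\alpha L.\]
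If $c=*$, then $X_v$ is close to the encoding of the empty history, which is an F-history, and (iii) is void. If $c=(u,b)$, Lemma~\ref{lem:test}(c) gives histories $h\to_bh'$. A word is close to at most one encoding, so $h=h_u$. By (F), the history $h_v=h'$ satisfies (ii) and (iii).

F-histories have only $n$ possible lengths. By (iii), there is no directed path with $n+1$ clean nodes. By Lemma~\ref{lem:dag}, at least $R/32\ge2$ nodes are not clean. Each of them contributes an integer larger than $\mu L$ to the cost.
\end{claimproof}

It remains to make the network basic. Replace each logic gate by a formula made of one or more binary conjunctions and disjunctions. Replace a Left switch with $q$ outputs by $q$ binary Left switches. Its $j$-th output becomes the formula saying that switch $j$ shows $1$ and all the others show $0$. Replace a Right switch with $q$ outputs by a tree of binary Right switches with $q$ leaves. Its input, and every signal $\sigma$ of the tree, first passes through a gate $\sigma\wedge\sigma$. The width stays bounded and there are still $N=O(RL)$ gates.

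Safety is preserved. Right regards an old logic gate or Left switch as fired when one of its outputs gets lit. He regards an old Right switch as fired when the first gate of its replacement is fired, and he then steers toward the output given by his strategy. Every old signal that is lit is then also lit in the play that he imagines.

The cost does not decrease. Left follows her old strategy, and regards a ready old gate as faulty if none of its outputs gets lit. This requires a fault in its replacement. So if $\Phi$ is false, the cost is at least $1+\mu LR/64$, which is at least $1+\gamma N$ for a suitable constant $\gamma$.
\end{proof}

\subsection{Quantified formulas with bounded occurrences}

Theorem~\ref{thm:net} already strengthens the hardness result of~\cite{CFLS}, and extends that of~\cite{HRT} to an unbounded number of alternations.

\begin{corollary}
There are constants $B$ and $\eps>0$ such that, given a quantified 3-CNF formula in which each variable occurs at most $B$ times, it is \PSPACE-hard to decide whether the formula is true or Falsifier can falsify at least a fraction $\eps$ of its clauses.
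\end{corollary}

\begin{proof}
Take the network of Theorem~\ref{thm:net}. Represent the two outputs of a Left switch by the two literals of a universal variable, and every other signal by an existential variable. Quantify in the order of the gates. For each logic gate and each Right switch, at most two clauses of size at most three express that, if the gate is ready, then one of its outputs is true. For each target $\sigma$, add the clause $\neg\sigma$. There are at most $3N$ clauses, and each variable occurs a bounded number of times.

If the network is safe, Satisfier simulates the free play in which all ready gates are fired in order, and makes exactly the lit signals true. This satisfies every clause. If the cost is at least $\gamma N$, Falsifier plays as Left in an ordered play in which lit signals are true. At a ready gate, she lights a true output if there is one, and records a fault otherwise. Each fault and each lit target gives a different falsified clause.
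\end{proof}

\section{The Maker-Breaker score is \PSPACE-hard to approximate}\label{sec:main}

We consider the following promise problem.

\medskip
\noindent\begin{minipage}{\textwidth}
\textsc{Gap Maker-Breaker}$(k,c)$\\
\emph{Instance:} A $k$-uniform hypergraph $H$ with $m\ge1$ hyperedges.\\
\emph{Output:} True if $Ls(H)=0$, and False if $Rs(H)\ge cm/2^k$.
\end{minipage}
\medskip

Since $Rs(H)\le Ls(H)$, the promised bound on the score holds whoever starts.

\begin{theorem}\label{thm:main}
There are absolute constants $c>0$ and $\Delta$ such that, for every $k\ge4$, \textsc{Gap Maker-Breaker}$(k,c)$ is \PSPACE-hard, even on hypergraphs of maximum degree at most $2^k\Delta$.
\end{theorem}

We simulate a basic network. As in~\cite{Koe,Gal}, information is carried by small sets of vertices owned by Left. In those reductions a single place of the board is active, and one deviation decides the game. Here many places are active at once, so every deviation has to be handled locally.

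\subsection{Selectors and rings}

A \emph{selector} has five vertices $w,y_0,y_1,s_0,s_1$ and three hyperedges
\[\{y_0,y_1\},\qquad\{w,y_0,s_0\},\qquad\{w,y_1,s_1\}.\]

\begin{lemma}\label{lem:selector}
Right can answer the moves of Left in a selector so that she never owns one of its hyperedges and so that, after each answer, if she has $w$ then he has $y_0$ or $y_1$.
\end{lemma}

\begin{proof}
Consider her first move in the selector. If it is $y_j$, he claims $y_{1-j}$ and pairs $w$ with $s_j$. If it is $w$, he claims $y_0$ and pairs $y_1$ with $s_1$. If it is $s_j$, he claims $w$ and pairs $y_0$ with $y_1$.
\end{proof}

Let $T=\{t_0,\dots,t_{r-1}\}$ be a set of $r\ge3$ vertices and let $z\notin T$. A \emph{ring} with \emph{pivot} $z$ and \emph{guard} $T$ has new \emph{inner} vertices $g_1,\dots,g_{r-1},p_0,\dots,p_{r-1}$ and the hyperedges
\[e_i=\{g_i,\,p_i,\,g_{i+1},\,t_i\}\quad(0\le i<r),\qquad\text{where }g_0=g_r=z.\]
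Once Left owns $T\cup\{z\}$, the ring becomes what is called a necklace in~\cite{GGS}. The guard makes this threat depend on many vertices, although the hyperedges have size $4$.

A ring is \emph{closed} if there are disjoint pairs of inner vertices, none of them claimed by Left, such that every $e_i$ not hit by Right contains a pair. By pairing, Right keeps a closed ring closed, and Left never owns one of its hyperedges.

\begin{lemma}\label{lem:ring}
Consider a ring with pivot $z$ and guard $T$, with $|T|=r$.
\begin{enumerate}
\item[(a)] If Left owns $T\cup\{z\}$, all the inner vertices are free and it is her turn, then she can fill some $e_i$ by claiming at most $r$ inner vertices.
\item[(b)] If Left has no inner vertex and Right hits some $e_j$, then the ring is closed.
\item[(c)] If Left has exactly one inner vertex and Right has $z$, then the ring is closed.
\end{enumerate}
\end{lemma}

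\begin{proof}
(a) She claims $g_1,g_2,\dots$ in turn. After $g_i$, she fills $e_{i-1}$ unless Right claims $p_{i-1}$. After $g_{r-1}$, he cannot claim both $p_{r-2}$ and $p_{r-1}$.

(b) Take the pairs $\{p_i,g_{i+1}\}$ for $i<j$ and $\{g_i,p_i\}$ for $i>j$.

(c) Right hits $e_0$ and $e_{r-1}$. Let $g_j$ or $p_j$ be the vertex of Left. For $1\le i\le r-2$, take the pair $\{g_i,p_i\}$ if $i<j$ and the pair $\{p_i,g_{i+1}\}$ if $i>j$. If $i=j$, take the two vertices of $\{g_j,p_j,g_{j+1}\}$ that Left does not have.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Take the basic network of Theorem~\ref{thm:net}, with $N$ gates. We build a hypergraph $H$ gate by gate. Each signal receives a set of vertices, its \emph{token}. The vertices created for a gate form its \emph{gadget}.
\begin{itemize}
\item For a Left switch, create a selector. The tokens of its outputs are $\{y_0\}$ and $\{y_1\}$.
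\item For a disjunction, let $T_0$ and $T_1$ be the tokens of the two inputs. For a conjunction, let $T_0=T_1$ be their union. Create a selector and three pivots $z_1,z_2,z_3$. The two \emph{guards} of the gate are $U_j=T_j\cup\{w,y_j\}$ for $j\in\{0,1\}$. Create six rings, one for each choice of a pivot and a guard. The token of the output is $\{z_1,z_2,z_3\}$. If the output is a target, this token is also a hyperedge.
\item For a Right switch, let $T$ be the token of its input, so that $|T|=3$. Create a pivot $z$ and a ring with pivot $z$ and guard $T$. The tokens of the first and second outputs are $T\cup\{z,g_1\}$ and $T\cup\{z,g_2\}$.
\end{itemize}
Tokens have at most $5$ vertices, and guards have between $3$ and $12$. So $H$ has $O(N)$ hyperedges, each of size at most $4$. Its degree is bounded because the width of the network is bounded. Each vertex is of exactly one kind: a vertex of a selector, a pivot, or an inner vertex of a single ring.

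\begin{claim}
If the network is safe, then $Ls(H)=0$.
\end{claim}
\begin{claimproof}
Right imagines a free play on the network, in which he follows his safe strategy. He maintains two properties.
\begin{enumerate}
\item[(I1)] After each of his moves, if Left has the pivot or an inner vertex of a ring, then this ring is closed and its pivot is not free.
\item[(I2)] If Left owns the token of a signal, then this signal is lit.
\end{enumerate}
He answers each move of Left as follows. Some answers give him an extra vertex in another gadget, which does no harm there.

\smallskip
\emph{Left claims a vertex of a selector.} He answers by Lemma~\ref{lem:selector}. If the vertex is $y_j$ in a Left switch, he imagines that she fires this switch with the corresponding output. This happens at most once, as she never gets both $y_0$ and $y_1$.

\smallskip
\emph{Left claims an inner vertex of a ring.} If she already had its pivot or one of its inner vertices, the ring was closed, and he follows its pairing. Otherwise he claims the pivot, which closes the ring by Lemma~\ref{lem:ring}(c).

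\smallskip
In the two remaining cases, Left claims a pivot $z$. By (I1), she has no inner vertex in any ring with pivot $z$. By Lemma~\ref{lem:ring}(b), Right preserves (I1) if, after his answer, he hits the guard or has an inner vertex of each such ring.

\smallskip
\emph{Left claims the pivot of a Right switch.} If she does not own the guard $T$, he claims a vertex of $T$ that she does not have. She will then never own either output token. If she owns $T$, the switch is ready by (I2), and he imagines that she fires it. He claims $g_2$ if his strategy lights the first output, and $g_1$ if it lights the second. She can then own only the token of the lit output.

\smallskip
\emph{Left claims a pivot $z$ of a logic gate.} There are three subcases.
\begin{enumerate}
\item She owns a guard $U_j$. Then the gate is ready by (I2), and he imagines that she fires it, unless it has already been fired. She has $w$ and $y_j$, so he has $y_{1-j}\in U_{1-j}$. He claims an inner vertex of the ring with pivot $z$ and guard $U_j$.
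\item He already hits both guards. Then he claims a free pivot of the gate, if there is one.
\item Otherwise, one move lets him hit both guards. He does not have $w$, since $w\in U_0\cap U_1$. If $w$ is free, he claims it. If Left has $w$, then he has $y_0$ or $y_1$ by Lemma~\ref{lem:selector}, so he hits one guard. The other guard is neither hit by him nor owned by her, and he claims one of its free vertices.
\end{enumerate}
Suppose that the gate is not fired when Left claims her first pivot in it. Then Right hits both guards from that time on. If she claims a second pivot, the second subcase applies and she does not get the third. So she owns the output token only if the gate has been fired.

\smallskip
Thus (I1) and (I2) hold throughout. Left fills no hyperedge of a selector by Lemma~\ref{lem:selector}, and no hyperedge of a ring by (I1). No target is ever lit, so by (I2) she fills no token of a target.
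\end{claimproof}

\begin{claim}
If the cost of the network is at least $\gamma N+1$, then $Rs(H)\ge\gamma N/14$.
\end{claim}
\begin{claimproof}
Left imagines an ordered play, in which she follows her optimal strategy. She makes sure that she owns the token of every lit signal, and she only plays in the gadget of the gate being examined. She skips the gates that are not ready. If a gate is ready but Right already has a vertex of its gadget, she records a fault and moves on. Otherwise she plays the following sequence, in which each move has an \emph{expected} answer.
\begin{itemize}
\item For a Left switch, let $\{y_j\}$ be the token of the output that she chooses. She claims $y_j$ and expects $y_{1-j}$.
\item For a logic gate, she chooses $j$ such that she owns $T_j$. She claims $y_j$ and expects $y_{1-j}$. She claims $w$ and expects $s_j$. She now owns $U_j$. For $i=1,2,3$, she claims $z_i$ and expects an inner vertex of the ring with pivot $z_i$ and guard $U_j$.
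\item For a Right switch, she claims $z$ and expects an inner vertex of the ring. If this vertex is not in $e_0$, she claims $g_1$ and expects $p_0$. Otherwise it is not in $e_2$, and she claims $g_2$ and expects $p_2$.
\end{itemize}
If all the answers are as expected, she owns the token of one output, and she imagines that the gate fires with this output.

At the first unexpected answer, she fills a hyperedge of the selector or of a ring of this gate instead. This takes one move if a specific vertex was expected, and at most $12$ moves otherwise, by Lemma~\ref{lem:ring}(a). She then \emph{abandons} the gate and records a fault. After the last gate, she plays arbitrarily.

Let $a$ be the number of abandoned gates and $\tau$ the number of lit targets. Left scores at least $a+\tau$. An expected answer lies in the current gadget. So the only moves of Right that can reach a gadget before its turn are his first move and at most $13$ moves for each abandoned gate. Hence there are at most $1+13a+a$ faults. The imagined play has cost at least $\gamma N+1$, so $14a+\tau\ge\gamma N$.
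\end{claimproof}

Finally, split hyperedges until they all have size $k$. By Lemma~\ref{lem:split}, the scores do not change. Each hyperedge is replaced by at most $2^k$ hyperedges. So there are $m=O(2^kN)$ hyperedges and the maximum degree is $O(2^k)$, with absolute implied constants. If $\Phi$ is true, then $Ls(H)=0$. If $\Phi$ is false, then $Rs(H)\ge\gamma N/14\ge cm/2^k$ for an absolute constant $c>0$.
\end{proof}

The theorem can also be read without scores. Giving Breaker one vertex in advance lowers the score by at most the maximum degree. So, for some $\eps>0$, it is \PSPACE-hard to distinguish the $4$-uniform games that Breaker wins from those that Maker wins even if Breaker first claims any fraction $\eps$ of the board.

\section{\textsc{Incidence} and the Maker-Maker convention}\label{sec:inc}

\subsection{\textsc{Maker-Breaker Incidence} has no approximation scheme}

On a graph, a constant-factor approximation follows from Lemma~\ref{lem:known}. Components with at most two vertices have score $0$ and can be removed. We then have $|V|\le3|E|/2$, so that
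\begin{equation}\label{eq:const}
|V|/24\le|E|/16\le Ls(G)\le|E|.
\end{equation}
We show that the factor cannot be brought arbitrarily close to $1$.

\begin{theorem}\label{thm:inc}
There is a constant $\eps>0$ such that, given a bipartite graph $G=(V,E)$ of bounded degree and an integer $1\le\theta\le|E|$, it is \PSPACE-hard to decide whether $Ls(G)=Rs(G)=\theta$ or $Rs(G)\ge\theta+\eps|E|$. In particular, \mbinc{} has no polynomial-time approximation scheme unless $\PP=\PSPACE$.
\end{theorem}

By Lemma~\ref{lem:split}, the same holds for $3$-uniform hypergraphs. The theorem follows from Theorem~\ref{thm:main} with $k=4$ and from the next lemma, which simulates a hypergraph exactly by a graph of proportional size.

\begin{lemma}
Let $H$ be a $4$-uniform hypergraph with $m\ge1$ hyperedges and maximum degree $\Delta$. One can compute in polynomial time a bipartite graph $G$, with $O(\Delta m)$ edges and maximum degree $O(\Delta)$, and an integer $\theta\ge1$ such that $Ls(G)=Ls(H)+\theta$ and $Rs(G)=Rs(H)+\theta$.
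\end{lemma}

\begin{proof}
By removing or adding isolated vertices, we may assume that the number $n$ of vertices of $H$ is even and at most $4m$. We build a graph whose vertices have nonnegative integer \emph{weights}, where Left also scores the weight of each vertex that she claims. A weight $p$ on $v$ amounts to $p$ copies of the hyperedge $\{v\}$. By Lemma~\ref{lem:split}, it can be replaced by $2p$ leaves attached to $v$.

Each vertex $v$ of $H$ is a \emph{main} vertex of $G$, with weight $5+8(\Delta-\deg_H(v))$. For each hyperedge $e$ and each $j\in\{0,1,2,3\}$, add a \emph{cell} made of four disjoint edges $a_1b_1,\dots,a_4b_4$. Each $a_i$ has weight $0$ and is adjacent to the four vertices of $e$. Each $b_i$ has weight $j$. The resulting graph is bipartite, with the stated size and degree.

We use a version of the domination lemma of~\cite{inc}. In a given position, the \emph{gain} of a free vertex is its weight plus the number of its neighbors claimed by Left.

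\begin{claim}
Let $u$ and $v$ be free. If the gain of $v$ is at least the gain of $u$ plus the number of free neighbors of $u$, then claiming $v$ is at least as good as claiming $u$ for the player to move.
\end{claim}
\begin{claimproof}
Exchanging $u$ and $v$ identifies the games that follow these two moves. Corresponding final positions are equal if one player has both vertices. Otherwise they differ by the exchange of $u$ and $v$, and the one in which Left has $v$ has a score at least as large.
\end{claimproof}

For a vertex of a cell, the weight plus the degree is at most $5$. By the claim, we may assume that both players claim main vertices as long as there are any. Let $V_L$ be the set of the $n/2$ main vertices that Left gets. The rest of the game is the disjoint union of the cells. In a cell of $e$, each $a_i$ now behaves as if it had weight $\lambda_e=|e\cap V_L|$.

\begin{claim}
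Whoever starts, the cell $(e,j)$ has score $2\lambda_e+2j$ if $\lambda_e=j$, and $2\lambda_e+2j+1$ otherwise.
\end{claim}
\begin{claimproof}
If $\lambda_e=j$, either player secures the score $4j$ by pairing each $a_i$ with $b_i$. If $\lambda_e>j$, the previous claim lets us assume that the $a_i$ are claimed first, two by each player. The $b_i$ then have gains $j+1,j+1,j,j$, and each player can get one of each gain by pairing. The case $\lambda_e<j$ is symmetric.
\end{claimproof}

By Lemma~\ref{lem:known}(a), the scores of the cells add up. The four cells of $e$ contribute $8\lambda_e+15$ if $\lambda_e\le3$, and $8\lambda_e+16$ if $\lambda_e=4$. Since $\sum_e\lambda_e=\sum_{v\in V_L}\deg_H(v)$, the total score is
\[(5+8\Delta)\frac n2+15m+|\{e:e\subseteq V_L\}|.\]
So the play on the main vertices is the game on $H$, with its score shifted by $\theta=(5+8\Delta)n/2+15m$.
\end{proof}

The graphs of Theorem~\ref{thm:inc} cannot be made planar, unless $\PP=\PSPACE$.

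\begin{proposition}\label{prop:planar}
For each fixed $\Delta$, the score $Ls(G)$ has a polynomial-time approximation scheme on planar graphs of maximum degree at most $\Delta$.
\end{proposition}

\begin{proof}
Remove the components with at most two vertices, and let $n$ be the number of remaining vertices. Fix $\eta>0$. By~\cite{LT}, there is a constant $s\ge1/\eta$ such that one can find in polynomial time at most $\eta n$ vertices whose deletion leaves components of order at most $s$. This deletion changes the score by at most $\Delta\eta n$. Group the components into at most $\eta n+1$ graphs $G_i$ of order at most $2s$, and solve each of them exhaustively.

If $v$ is an optimal first move of Left in $G_i$, then $Ls(G_i)\le\Delta+Rs(G_i-v)\le\Delta+Rs(G_i)$. By Lemma~\ref{lem:known}(a), the sum of the $Rs(G_i)$ is thus within $\Delta(2\eta n+1)$ of $Ls(G)$. Since $Ls(G)\ge n/24$ by~\eqref{eq:const}, and small graphs can be solved exactly, the result follows.
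\end{proof}

\subsection{The Maker-Maker convention}

\begin{theorem}\label{thm:mm}
For every $k\ge3$ there is $\eps_k>0$ such that, given a $k$-uniform hypergraph $H$ with $m\ge1$ hyperedges, it is \PSPACE-hard to decide whether $Ms(H)=0$ or $Ms(H)\ge\eps_km$.
\end{theorem}

The degree cannot be bounded here, by Lemma~\ref{lem:known}(d). The proof uses two copies of the universal vertex of~\cite{Bys,inc}.

\begin{proof}
By Lemma~\ref{lem:split}, it is enough to treat $k=3$. Take $G=(V,E)$ and $\theta$ from Theorem~\ref{thm:inc}. Let $G'$ be the disjoint union of $2\theta$ paths on three vertices. It is obtained by splitting $2\theta$ disjoint singletons, so $Ls(G')=Rs(G')=\theta$. Add a new vertex $u$ to every edge of $G$ and a new vertex $u'$ to every edge of $G'$. The union $H$ has $|E|+4\theta\le5|E|$ hyperedges.

Suppose that $Rs(G)\ge\theta+\eps|E|$. Left claims $u$. She then answers each move in the graph where it was made, as Maker in $G$ and as Breaker in $G'$, and passes if Right claims $u'$. Thus $Ms(H)\ge Rs(G)-Ls(G')\ge\eps|E|$.

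Suppose that $Ls(G)=Rs(G)=\theta$. If Left starts with $u$ or $u'$, Right claims the other one. If she starts elsewhere, he claims $u'$. She must then claim $u$, since otherwise he claims it and she fills nothing, and he next answers her first move. In both cases he plays second in each graph, as Breaker in the graph of her universal vertex and as Maker in the graph of his own. She fills at most $\theta$ hyperedges and he fills at least $\theta$. With Lemma~\ref{lem:known}(d), we get $Ms(H)=0$.
\end{proof}

\section{The constant in the Erd\H{o}s-Selfridge bound}\label{sec:sharp}

By Lemma~\ref{lem:known}(b), \textsc{Gap Maker-Breaker}$(k,c)$ is trivial for $c>1$. We show that, for large $k$, it is already hard just below this value. We obtain only \NP-hardness here.

\begin{theorem}\label{thm:sharp}
For every $0<\eps<1$ there is $k_0$ such that \textsc{Gap Maker-Breaker}$(k,1-\eps)$ is \NP-hard for all $k\ge k_0$.
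\end{theorem}

\begin{proof}
Let $\eta=\eps/8$. By the PCP theorem and parallel repetition~\cite{AS,ALMSS,Raz}, there is an integer $a$ for which the following problem is \NP-hard. We are given a simple graph $G=(V,E)$ and, for each edge, a set of allowed pairs of labels from $\{0,1\}^a$. We must decide whether some labeling of $V$ satisfies all the edges, or every labeling satisfies at most $\eta|E|$ of them.

We may assume that $|V|\le\eta|E|$. To achieve this, remove the isolated vertices, replace each vertex by $\lceil2/\eta\rceil$ copies, and replace each edge by a complete bipartite graph. Choosing one copy of each vertex at random shows that the best fraction of satisfied edges is unchanged.

For each $v\in V$, take a complete binary tree of depth $a$ whose leaves are the labels, as in the extremal example of~\cite{ES}. For each edge $uv$ and each forbidden pair of labels, create the hyperedge formed by the two corresponding root-to-leaf paths. This hypergraph $H$ is $k_0$-uniform with $k_0=2a+2$, and it has $m\le4^a|E|=2^{k_0}|E|/4$ hyperedges. (If $m=0$, the labeling instance is trivial.)

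Suppose that some labeling satisfies all the edges. In each tree, let $x_0,\dots,x_a$ be the path from the root to the chosen label. Right pairs $x_i$ with the sibling of $x_{i+1}$ for each $i<a$. Every other root-to-leaf path contains a pair, and every hyperedge contains such a path. So $Ls(H)=0$.

Suppose that every labeling satisfies at most $\eta|E|$ edges. Left pairs siblings, and plays \inc{} as second player on the roots, identified with $V$. Apply Lemma~\ref{lem:known}(c) to the graph left after the first root claimed by Right. It shows that she gets both roots of at least $(|E|-|V|)/4-|V|/8\ge(1/4-\eta)|E|$ edges. Each of her roots starts a root-to-leaf path that she owns, and this path defines a label. These labels satisfy at most $\eta|E|$ edges, so
\[Rs(H)\ge(1/4-2\eta)|E|\ge(1-\eps)\,m/2^{k_0}.\]
For larger $k$, split every hyperedge repeatedly. Each round doubles $m$ and increases $k$ by one.
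\end{proof}

\section{Perspectives}

We have shown that a positional game remains \PSPACE-hard when Maker is promised either no hyperedge or a constant fraction of them. Several questions remain open.
\begin{itemize}
\item Does Theorem~\ref{thm:sharp} hold with \PSPACE-hardness? Our network is driven by threats, and each answered threat lowers the Erd\H{o}s-Selfridge potential, so a different mechanism seems to be needed.
\item On $3$-uniform hypergraphs, one can decide in polynomial time whether the Maker-Breaker score is zero~\cite{GGS}, but there is no approximation scheme unless $\PP=\PSPACE$. Is there a constant-factor approximation?
\item What is the best approximation ratio for \mbinc? We have made no attempt to optimize the constants. In particular, we do not know whether Theorem~\ref{thm:inc} holds for maximum degree $3$.
\item Does Proposition~\ref{prop:planar} hold without a bound on the degree? This would include trees, for which the exact problem is \PSPACE-complete~\cite{DK}.
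\item Theorem~\ref{thm:net} does not depend on the rules of positional games. It would be interesting to use it for other scoring games, such as Dots and Boxes.
\end{itemize}

\end{document}
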